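# Eddy-current frequency shift of a dipolar Bose-Einstein condensate at arbitrary amplitude, shape and polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a dipolar Bose-Einstein condensate oscillating above a superconducting film. From the three-dimensional Gross-Pitaevskii equation we derive the first-order shift of the center-of-mass frequency at arbitrary amplitude, with proven error bounds and without assuming that the cloud moves rigidly. For almost all parameters the result remains valid until the accumulated phase shift is of order one. The mirror term in the existing theory turns out to be too large by a factor of two. For Thomas-Fermi clouds we obtain closed expressions and optimize the shift over all aspect ratios and polarizations. The optimum is a circular disc. Its shift scales with the third power of the ratio of thickness to distance, whereas the previously proposed maximum scales with the fourth power. No bounded density profile improves on the third power.

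## I. Introduction

Superconducting atom chips can hold ultracold atoms about 14 µm from a superconductor [1]. If the atoms carry a large magnetic moment, as in dipolar Bose-Einstein condensates (BECs) [2], their field induces eddy currents that act back on the cloud. The center-of-mass oscillation is a sensitive probe of such forces, because in a harmonic trap its frequency does not depend on the interactions [3]. Antezza, Pitaevskii and Stringari calculated its shift by a surface potential for a rigidly moving cloud [4], and this method was used to measure the Casimir-Polder force [5].

Sapina and Dahm applied the method to the eddy currents, first with a column density model [6] and then with a three-dimensional Thomas-Fermi (TF) model [7]. The latter treats an ideal mirror, is expanded to second order in the amplitude, and has to be integrated numerically. They compared it with simulations of the Gross-Pitaevskii equation (GPE) and observed two resonances with shape modes. For the largest possible shift they proposed $\frac{3}{14}\varepsilon_D(\lambda_x/x_d)^4$. Here $\lambda_x$ is the semi-axis normal to the surface, $x_d$ the distance, and $\varepsilon_D$ the relative dipolar strength. We are not aware of a later improvement of these results.

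In this work we correct the mirror term and extend it to films of finite thickness and penetration depth. We then prove a formula for the shift at all amplitudes, evaluate it for TF clouds, and determine its maximum. All results are analytical.

## II. Solution of the Gross-Pitaevskii equation for a dipolar BEC above a superconducting film

### A. Model and method

#### 1. The mirror term

The trap is $V_T=\frac M2\sum_a\omega_a^2r_a^2$. It holds $N$ atoms with magnetic moment $m\mathbf e$, where $\mathbf e$ is a fixed unit vector, and we write $g_D=\mu_0m^2$. A laterally infinite film in the Meissner state has its upper surface at $x=-x_d$. Its thickness is $d_s$ and its London penetration depth is $\lambda_L$.

An atom in the field $\mathbf B_{\rm ind}$ of the eddy currents has potential energy $-m\mathbf e\cdot\mathbf B_{\rm ind}$. For a cloud of density $n$, Appendix A gives

$$V_{\rm mir}(\mathbf r)=\int d\mathbf r'\,K(\mathbf r,\mathbf r')\,n(\mathbf r'),\tag{1}$$

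$$K=\frac{g_D}{2}\int\frac{d^2k}{(2\pi)^2}\,kR\,\Pi\,e^{-k(x+x'+2x_d)}\cos[\mathbf k\cdot(\mathbf r-\mathbf r')].\tag{2}$$

The wave vector $\mathbf k$ is parallel to the film. With $\kappa^2=k^2+\lambda_L^{-2}$,

$$\Pi=e_x^2+(\hat{\mathbf k}\cdot\mathbf e)^2,\qquad R=\frac1{1+2k^2\lambda_L^2+2k\kappa\lambda_L^2\coth\kappa d_s}.\tag{3}$$

Both factors lie between 0 and 1. For an ideal mirror $R=1$, and $K$ is the interaction of a dipole with an image dipole.

The energy whose variation gives Eq. (1) is $\frac12\iint Knn$. The factor $\frac12$ is familiar for induced fields [8]. It is omitted in Ref. [7], whose GPE therefore contains $2V_{\rm mir}$.

The same excess enters the curvature used in Refs. [6,7]. The force on an atom is the gradient of $V_{\rm mir}$ at *fixed* image. Only the change of this force under a displacement involves the motion of both cloud and image. The stiffness is thus $2\partial_x^2V_{\rm mir}$ and not $4\partial_x^2V_{\rm mir}$. Since the simulations and the approximations of Ref. [7] share the factor, their agreement could not reveal it.

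#### 2. The Gross-Pitaevskii equation

In units $\hbar=M=\omega_x=1$, and with $\|\psi\|=1$, the GPE is

$$i\partial_t\psi=\Big[-\tfrac12\nabla^2+V_T+U*|\psi|^2+W\Big]\psi,\qquad W=N\!\int\! d\mathbf r'K|\psi(\mathbf r')|^2.\tag{4}$$

The contact and dipolar interactions have the Fourier transform

$$\hat U(\mathbf p)=Ng_s\{1+\varepsilon_D[3(\hat{\mathbf p}\cdot\mathbf e)^2-1]\},$$

with $g_s>0$ and $0\le\varepsilon_D=g_D/3g_s<1$. The mirror field is computed from the instantaneous density, so the image deforms along with the cloud.

The kernel is singular at the film, which the tails of $\psi$ formally reach. We therefore multiply $K$ by $\chi(x)\chi(x')$, where the smooth function $\chi$ vanishes near and below the surface and equals 1 outside a thin layer above it. This has no effect on a cloud that stays outside the layer.

We use the norm $\|f\|_\Sigma^2=\|f\|^2+\|\nabla f\|^2+\|rf\|^2$. For $K=0$ and the stated interactions, Eq. (4) has global solutions of finite $\Sigma$ norm that conserve energy [9]. It also has a positive ground state $\phi_0$, unique up to a phase [10]. The bounded smooth term $W$ does not affect global existence.

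#### 3. Time evolution of the center of mass

Let $X=\langle x\rangle$ and $P=\langle-i\partial_x\rangle$. The wave function in the co-moving frame is

$$\phi(\mathbf r,t)=e^{-iPx}\psi(\mathbf r+X\hat{\mathbf e}_x,t).$$

We measure the deformation of the cloud by $\delta(t)$, the $\Sigma$ norm of the part of $\phi$ orthogonal to $\phi_0$.

Let $\eta$ be an upper bound on $N|K|$ and on the derivatives of $NK$ up to order 11. We start from $X=x_s>0$, $P=0$ and $\delta\le\eta$, for example from the displaced ground state. Define

$$\gamma=\frac1{2\pi}\int_0^{2\pi}d\vartheta\,\sin^2\!\vartheta\;\mathcal E''(x_s\cos\vartheta),\tag{5}$$

$$\mathcal E(X)=\frac N2\iint K(\mathbf r+X\hat{\mathbf e}_x,\mathbf r'+X\hat{\mathbf e}_x)\,\phi_0^2(\mathbf r)\,\phi_0^2(\mathbf r').$$

Our main result on the dynamics consists of three statements. The first two hold for all sufficiently small $\eta$ and all $t\ge0$, with constants independent of $K$.

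**(a)** Without further assumptions,

$$|X(t)-x_s\cos[(1+\gamma)t]|\le C(\eta+\eta^2t^2),\qquad\delta(t)\le C\eta(1+t).\tag{6}$$

**(b)** Suppose that the Bogoliubov frequencies $\Omega_j$ of $\phi_0$, apart from the three center-of-mass modes, satisfy

$$|\Omega_j-n|\ge c_0n^{-5}\quad\text{for all } j\text{ and }n=1,2,\dots\tag{7}$$

with some $c_0>0$. Then

$$|X(t)-x_s\cos[(1+\gamma)t]|+\delta(t)\le C\eta\,e^{C\eta t}.\tag{8}$$

**(c)** Condition (7) holds for almost every choice of $\omega_y,\omega_z,\varepsilon_D$ and $Ng_s$.

The proofs are in Appendices B and C. For $1\ll t\ll1/\eta$, the error in (a) is much smaller than $\eta t$. Hence $\gamma$ is the exact first-order relative frequency shift, even at a resonance. By (b), the error away from resonances remains $O(\eta)$ at times of order $1/\eta$, when the phase slip has become of order one.

The proof uses only that $K$ is smooth, symmetric and invariant under translations along the film. Choosing $NK=V(x)+V(x')$, it therefore also justifies the rigid-cloud method of Ref. [4] for a static surface potential $V$.

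### B. Results for the center-of-mass frequency shift

#### 1. General density profile

We now restore units and consider a density $n$ that stays outside the cutoff layer. Put

$$F(\mathbf k)=\int d\mathbf r\,n(\mathbf r)\,e^{-kx-i\mathbf k\cdot\mathbf r}.$$

A displacement by $X$ multiplies $F$ by $e^{-kX}$. The average of $\sin^2\!\vartheta\,e^{-z\cos\vartheta}$ is $I_1(z)/z$, with $I_n$ the modified Bessel functions. Equation (5) therefore becomes

$$\boxed{\gamma=\frac{g_D}{2NM\omega_x^2}\int\frac{d^2k}{(2\pi)^2}\,k^3R\,\Pi\,e^{-2kx_d}|F|^2\,\frac{I_1(2kx_s)}{kx_s}}\tag{9}$$

The same Bessel factor is known for cantilevers in force microscopy [11].

The integrand is nonnegative. For any given profile the shift is thus positive, increases with $x_s$, decreases with $x_d$, and is largest for the ideal mirror. For $R=1$, the first two terms of

$$\frac{I_1(2kx_s)}{kx_s}=1+\tfrac12k^2x_s^2+\dots$$

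give one half of the approximation in Ref. [7]. All omitted terms are positive.

#### 2. Thomas-Fermi clouds and small amplitudes

From here on we evaluate $\gamma$ for the TF profile $n=n_0(1-\sum_ar_a^2/\lambda_a^2)$, which also applies to dipolar atoms [12]. This replacement changes Eq. (5) by at most a constant times $\eta\|\phi_0^2-n/N\|_1$. We take one principal axis normal to the film, call the other two $y$ and $z$, and require $x_d>\lambda_x+x_s$. The natural coupling constant is

$$\epsilon=\frac{2g_Dn_0}{3M\omega_x^2\lambda_x^2}.$$

It equals $\varepsilon_D$ when the dipolar distortion of the cloud is neglected, as in the maximum formula of Ref. [7].

Appendix D shows that

$$F=Nf(Q),\qquad f(Q)=\frac{15j_2(Q)}{Q^2},\qquad Q^2=(\lambda_y^2-\lambda_x^2)k_y^2+(\lambda_z^2-\lambda_x^2)k_z^2,\tag{10}$$

where $j_2$ is a spherical Bessel function. At fixed $N$, confocal clouds therefore have the same shift, in line with the classical theorem on confocal ellipsoids [13]. In particular, *the column model is exact for a cigar with $\lambda_y=\lambda_x$ if its half-length is taken to be $(\lambda_z^2-\lambda_x^2)^{1/2}$ instead of $\lambda_z$*. This explains the deviations at small aspect ratio found in Ref. [7].

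A general ellipsoid can be decomposed into spheroids whose symmetry axis is normal to the film:

$$\gamma=\int_0^{2\pi}\frac{d\alpha}{2\pi}\,\Pi(\alpha)\,\Gamma\big(\varrho(\alpha)\big),\qquad\frac1{\varrho^2}=\frac{\cos^2\alpha}{\lambda_y^2}+\frac{\sin^2\alpha}{\lambda_z^2}.\tag{11}$$

Here $\Pi(\alpha)$ is evaluated at $\hat{\mathbf k}=\varrho\,(\cos\alpha/\lambda_y,\sin\alpha/\lambda_z)$. With $c^2=\varrho^2-\lambda_x^2$,

$$\Gamma(\varrho)=\frac{\epsilon\lambda_x^3\varrho^2}{5}\int_0^\infty dk\,k^4R\,e^{-2kx_d}f(kc)^2\,\frac{I_1(2kx_s)}{kx_s}\tag{12}$$

is the shift of a spheroid of radius $\varrho$ polarized along $x$.

For $R=1$ and $x_s\to0$ this integral is elementary. With $s=x_d/c$,

$$\Gamma=45\,\epsilon\Big(\frac{\lambda_x}{x_d}\Big)^3\Big[s^3+\frac{\lambda_x^2}{x_d^2}s^5\Big]\Lambda(s),\tag{13}$$

$$\Lambda(s)=\frac{\operatorname{arccot}s}{5}+\frac s{10}\Big[7+6s^2-(5+10s^2+6s^4)\ln\big(1+s^{-2}\big)\Big].\tag{14}$$

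For $\varrho\le\lambda_x$ one uses the power series of $s^5\Lambda$ in $s^{-2}$, which starts with $1/300$.

#### 3. Large amplitudes

For $R=1$, two cases can be integrated at every amplitude (Appendix D). A sphere has

$$\gamma=\frac3{160}(1+e_x^2)\,\epsilon\,\frac{\lambda_x^5\,(4x_d^2+x_s^2)}{(x_d^2-x_s^2)^{7/2}},\tag{15}$$

and a long cigar with $\lambda_y=\lambda_x$ and $\lambda_z\to\infty$ has

$$\gamma=\frac3{28}(1-e_z^2)\,\epsilon\,\frac{\lambda_x^4\,x_d}{(x_d^2-x_s^2)^{5/2}}.\tag{16}$$

At $x_s\to0$, Eq. (16) replaces the coefficient $3/14$ of Ref. [7] by $3/28$. At $x_s=x_d/2$ it gives an enhancement by a factor 2.05, where the second-order expansion gives 1.63.

### C. Resonant excitation of collective modes

We return to oscillator units. Let $b$ be the amplitude of a shape mode whose density fluctuation is proportional to $\phi_0u_j$. If $\Omega_j=n$, Appendix B gives

$$|b(t)|=\tfrac12|d_n|\,t+O(\eta+\eta^2t^3).\tag{17}$$

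Here $d_n$ is the coefficient of $\cos n\vartheta$ in the matrix element of the mirror potential along the orbit $X=x_s\cos\vartheta$. Neglecting the tails in the cutoff layer,

$$d_n=(-1)^nNg_D\int\frac{d^2k}{(2\pi)^2}\,kR\,\Pi\,e^{-2kx_d}\operatorname{Re}(F_j^*F_0)\,I_n(2kx_s),\tag{18}$$

where $F_j$ and $F_0$ are the transforms $F$ of $\phi_0u_j$ and $\phi_0^2$.

The $n$th resonance therefore starts at order $x_s^n$. The linear and quadratic scalings observed in Ref. [7] are the cases $n=1$ and $n=2$. Equation (17) also shows that the bound on $\delta$ in (b) fails at a resonance with $d_n$ of order $\eta$.

## III. Largest frequency shift for arbitrary polarization and shape

We keep $\omega_x$, $n_0$, $\lambda_x$, $x_d$, $x_s$ and the film fixed. We vary $\mathbf e$, $\lambda_y$ and $\lambda_z$, and with them the atom number.

The function $\Gamma$ is positive and continuous. It vanishes for $\varrho\to0$ because of its prefactor. It also vanishes for $\varrho\to\infty$, because $|f(Q)|\le C\min(1,Q^{-3})$ for real $Q>0$ implies $\Gamma=O(\varrho^{-3})$. It thus attains a maximum at some radius $\varrho_*$. Since $\Pi\le1$, Eq. (11) gives

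$$\boxed{\max_{\lambda_y,\lambda_z,\mathbf e}\gamma=\Gamma(\varrho_*)}\tag{19}$$

The maximum is reached for $\lambda_y=\lambda_z=\varrho_*$ and $\mathbf e=\hat{\mathbf e}_x$. This holds for every amplitude and every film. The same disc polarized parallel to the film, which is experimentally easier, reaches exactly half of the maximum.

For an ideal mirror and small amplitude, Eq. (13) yields

$$\gamma_{\max}=C_*\,\epsilon\Big(\frac{\lambda_x}{x_d}\Big)^3\Big[1+O\Big(\frac{\lambda_x^2}{x_d^2}\Big)\Big],\qquad C_*=45\max_{s>0}s^3\Lambda(s).\tag{20}$$

Evaluating Eq. (14) gives $C_*\approx0.077$ at $s\approx0.67$, so that $\varrho_*\approx1.5\,x_d$. For thin clouds the disc exceeds the long cigar by a factor of about $0.72\,x_d/\lambda_x$.

For the distance $x_d=2\lambda_x$ used in Ref. [7], Eq. (13) gives $\gamma_{\max}\approx0.011\,\epsilon$. The long cigar gives $0.0067\,\epsilon$.

Other profiles, including modulated ones, cannot improve the exponent in Eq. (20). Let $n\le n_0$ be any density supported in $|x|\le\lambda_x$, and let $\hat n(x,\mathbf k)$ be its lateral Fourier transform. The Cauchy-Schwarz inequality gives

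$$|F|^2\le2\lambda_xe^{2k\lambda_x}\int dx\,|\hat n(x,\mathbf k)|^2.$$

We insert this into Eq. (9), together with $I_1(2kx_s)/kx_s\le e^{2kx_s}$. We then use Parseval's identity, $\int n^2\le n_0N$, and $k^3e^{-2kh}\le27/(8e^3h^3)$. The result is

$$\gamma\le\frac{81}{16e^3}\,\epsilon\Big(\frac{\lambda_x}{h}\Big)^3,\qquad h=x_d-\lambda_x-x_s.\tag{21}$$

## IV. Conclusion

We have derived the eddy-current frequency shift from the time-dependent GPE for arbitrary amplitude, polarization and film thickness. The deformation of the cloud does not contribute at first order, and for almost all parameters it remains small while the phase shift accumulates. The shifts predicted in Refs. [6,7] have to be halved. This loss can be more than recovered for thin clouds by using a disc instead of a cigar.

The error bounds are asymptotic in $\eta$. We have not estimated their constants, and we do not claim that they are uniform in the TF limit or as $x_s\to0$. Statement (c) does not decide special traps such as $\omega_y=\omega_x$, although (a) applies to them. Vortices and the edges of a finite strip are not included.

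## Appendix A: Derivation of the mirror term

The quasistatic London problem is standard [8]. We write $\mathbf H=-\nabla\Phi$ above the film, with $\nabla^2\Phi=m\,\mathbf e\cdot\nabla n$. After a lateral Fourier transformation the Green function is $-e^{-k|x-x'|}/2k$. An integration by parts gives the incident potential below the cloud,

$$\hat\Phi_{\rm in}=-\tfrac m2\,(e_x+i\hat{\mathbf k}\cdot\mathbf e)\,F\,e^{kx}.$$

Just above the film, $B_x\propto e^{k(x+x_d)}-Re^{-k(x+x_d)}$. Inside it $\partial_x^2B_x=\kappa^2B_x$, and below it $B_x\propto e^{kx}$. Both $B_x$ and $\partial_xB_x$ are continuous. Matching the logarithmic derivative gives

$$k\,\frac{1+R}{1-R}=\kappa\,\frac{k+\kappa\tanh\kappa d_s}{\kappa+k\tanh\kappa d_s},$$

which is solved by $R$ in Eq. (3).

The reflected potential is $\hat\Phi_{\rm ind}=R\,e^{-2k(x+x_d)}\hat\Phi_{\rm in}$. On it, $\mathbf e\cdot\nabla$ acts as $-k(e_x-i\hat{\mathbf k}\cdot\mathbf e)$. Inserting this into $V_{\rm mir}=\mu_0m\,\mathbf e\cdot\nabla\Phi_{\rm ind}$ gives Eqs. (1) and (2).

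## Appendix B: Error bounds for the center-of-mass motion

Controlling a moving ground state through its excess energy is an established method for solitary waves [14], and it was recently used for the adiabatic GPE [15]. Here we combine it with the exact separation of the center of mass and a periodic correction to the energy. Constants $C$ may change from line to line.

### 1. The internal energy

Let $H=-\frac12\nabla^2+V_T$, and let $E_0$ be the GPE energy without the film. Convolution with $U$ is a bounded nonnegative Fourier multiplier. By elliptic regularity $\phi_0$ lies in the domain of $H$, so $\phi_0$ and $U*\phi_0^2$ belong to the Sobolev space $H^2$ and are bounded.

The operator $L=H+U*\phi_0^2-\mu$ has discrete spectrum. Its lowest eigenvalue is zero, with the single eigenfunction $\phi_0$. On the range of $P_\perp=1-|\phi_0\rangle\langle\phi_0|$, its quadratic form is therefore equivalent to $\|\cdot\|_\Sigma^2$.

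Write $\phi=\zeta\phi_0+\xi$ with $\xi=P_\perp\phi$, so that $\delta=\|\xi\|_\Sigma$. As in number-conserving Bogoliubov theory [16], we use the phase-independent variable $q=\zeta^*\xi=u+iv$, with $u$ and $v$ real. Then

$$\sigma\equiv|\phi|^2-\phi_0^2=2\phi_0u+|\xi|^2-\|\xi\|^2\phi_0^2,$$

$$D\equiv E_0[\phi]-E_0[\phi_0]=\langle\xi,L\xi\rangle+\tfrac12\langle\sigma,U*\sigma\rangle.\tag{B1}$$

The total energy is $E_0[\phi_0]+D+\frac12(X^2+P^2)+\frac12\int W|\psi|^2$, and its last term is $O(\eta)$. Energy conservation and Eq. (B1) show that $X$, $P$ and $\delta$ are bounded. Sobolev's inequality then gives

$$\|\sigma\|_1+\|\sigma\|_2\le C\delta,\qquad C^{-1}\delta^2\le D\le C\delta^2.\tag{B2}$$

Put $X=a\cos\vartheta$ and $P=-a\sin\vartheta$. Energy conservation also gives

$$|a-x_s|\le C(\eta+\delta^2).\tag{B3}$$

We work on the time interval on which $\delta\le\delta_0$, with $\delta_0$ so small that $a\ge x_s/2$.

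### 2. Equations of motion

The internal forces cancel in Ehrenfest's theorem. With $\mathcal F=\int|\psi|^2\partial_xW$ we obtain

$$\dot X=P,\qquad\dot P=-X-\mathcal F,\qquad\dot\vartheta=1+\frac{\mathcal F\cos\vartheta}{a}.\tag{B4}$$

By the symmetry of $K$ and Eq. (B2), $\mathcal F=\mathcal E'(X)+O(\eta\delta)$.

Up to a global phase, the co-moving wave function obeys

$$i\dot\phi=(L+Y)\phi,\qquad Y=U*\sigma+w,\qquad w=W(\mathbf r+X\hat{\mathbf e}_x)-\mathcal Fx.$$

Let $w_0(X)$ be $w$ with $|\phi|^2$ replaced by $\phi_0^2$. Then $|w|\le C\eta(1+|x|)$ and $|\nabla w|\le C\eta$. The same bounds hold for $w-w_0$ with $\eta\delta$ in place of $\eta$.

Projecting the equation for $\phi$ gives

$$i\dot q=Lq+|\zeta|^2P_\perp Y\phi_0+P_\perp Yq-\langle\phi_0,Y\phi\rangle^*\xi.$$

Define $S(X)=P_\perp w_0(X)\phi_0$, and on the range of $P_\perp$ define $L_+=L+2P_\perp\phi_0\,U*(\phi_0\,\cdot\,)$. Note that $L_+\ge L$. Separating the linear terms, we find

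$$\dot u=Lv+r_1,\qquad\dot v=-L_+u-S(X)+r_2,\tag{B5}$$

$$|\langle g,r_i\rangle|\le C\|g\|_\Sigma\,(\delta^2+\eta\delta)\quad\text{for every }g.$$

The remainder bound follows from $1-|\zeta|^2\le\delta^2$, from $\|\sigma-2\phi_0u\|_2\le C\delta^2$, from the bounds on $w$, and from

$$|\langle g,(U*\sigma)q\rangle|\le C\|g\|_4\|\sigma\|_2\|q\|_4.$$

Energy conservation, the continuity equation and Eq. (B4) give $\dot D=-\int\nabla w\cdot\mathbf j$. The current in the co-moving frame is

$$\mathbf j=\operatorname{Im}(\phi^*\nabla\phi)=\phi_0\nabla v-v\nabla\phi_0+\operatorname{Im}(\xi^*\nabla\xi).$$

Since $L\phi_0=0$, we have $\int\nabla w_0\cdot(\phi_0\nabla v-v\nabla\phi_0)=2\langle S,Lv\rangle$. Hence

$$\dot D=-2\langle S(X),Lv\rangle+O(\eta\delta^2).\tag{B6}$$

In particular $|\dot D|\le C\eta\sqrt D$, which proves the bound on $\delta$ in Eq. (6).

### 3. The corrected energy

The squared Bogoliubov frequencies are the eigenvalues of $T=L^{1/2}L_+L^{1/2}\ge L^2$. The center-of-mass modes are its eigenvectors $L^{-1/2}\partial_a\phi_0$.

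These modes are not driven, because

$$\langle\partial_a\phi_0,S\rangle=-\tfrac12\int\phi_0^2\,\partial_aw_0=0.$$

For $a=x$ this follows from the term $-\mathcal Fx$ in $w$. For $a=y,z$ it follows from the symmetry and lateral translation invariance of $K$.

Expand $\bar S(\vartheta)=S(x_s\cos\vartheta)=\sum_{n\ge0}S_n\cos n\vartheta$. Ten integrations by parts give $\|S_n\|_\Sigma\le C\eta(1+n)^{-10}$. Assuming condition (7), we may define

$$p_n=-L^{1/2}(T-n^2)^{-1}L^{1/2}S_n,$$

where the inverse is taken orthogonally to the center-of-mass modes. It satisfies $L_+p_n=n^2L^{-1}p_n-S_n$. Using $T\ge L^2$ and $\Omega/|\Omega^2-n^2|\le1/|\Omega-n|$, we obtain

$$\|p_n\|_\Sigma\le C(1+n)^5\|S_n\|_\Sigma\le C\eta(1+n)^{-5}.$$

The functions

$$\alpha(\vartheta)=\sum_n(n^2L^{-1}p_n-S_n)\cos n\vartheta,\qquad\beta(\vartheta)=-\sum_nnp_n\sin n\vartheta$$

and their first derivatives are therefore $O(\eta)$ in $\Sigma$. They obey $\alpha'=L_+\beta$ and $\beta'=-L(\alpha+\bar S)$.

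Set $B=2\langle\alpha,u\rangle+2\langle\beta,v\rangle$. Equation (B5) and $\dot\vartheta=1+O(\eta)$ give

$$\dot B=-2\langle\bar S,Lv\rangle-2\langle\beta,S(X)\rangle+O(\eta\delta^2+\eta^2\delta).\tag{B7}$$

The function $2\langle\beta,\bar S\rangle$ is odd in $\vartheta$. It thus has a periodic primitive $G(\vartheta)=O(\eta^2)$.

Now consider

$$\mathcal M=D-B-G+C_1\eta^2.$$

Since $|B|\le C\eta\delta$, this quantity is bounded above and below by multiples of $\delta^2+\eta^2$ if $C_1$ is large. By Eq. (B3), $\|S(X)-\bar S\|_\Sigma\le C\eta(\eta+\delta^2)$. The leading terms of Eqs. (B6) and (B7) and of $\dot G$ therefore cancel, leaving

$$|\dot{\mathcal M}|\le C\eta(\delta^2+\eta^2)\le C\eta\mathcal M.$$

Gronwall's inequality yields $\delta\le C\eta e^{C\eta t}$.

### 4. The phase

Equations (B3) and (B4) give

$$\dot\vartheta=1+x_s^{-1}\mathcal E'(x_s\cos\vartheta)\cos\vartheta+O(\eta^2+\eta\delta).$$

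An integration by parts shows that the mean of the second term is $\gamma$ of Eq. (5). Its oscillating part has a periodic primitive $\tilde G=O(\eta)$, and

$$\frac d{dt}\big[\vartheta-\tilde G(\vartheta)\big]=1+\gamma+O(\eta^2+\eta\delta).$$

Therefore

$$|\vartheta-(1+\gamma)t|\le C\eta+C\int_0^t(\eta^2+\eta\delta)\,dt'.$$

Inserting the two bounds on $\delta$ and using Eq. (B3) proves Eqs. (6) and (8) as long as $\delta\le\delta_0$. If $\delta$ reaches $\delta_0$, their right-hand sides have become of order one. They then hold at all later times with a larger $C$, because $X$ and $\delta$ are bounded.

### 5. Resonances

Let $Lv_j=\Omega_ju_j$ and $L_+u_j=\Omega_jv_j$ describe a shape mode, with $\langle u_j,v_j\rangle=1$. Its amplitude is $b=\langle v_j,u\rangle+i\langle u_j,v\rangle$. Equations (B5) and (6) give

$$\dot b=-i\Omega_jb-i\sum_n\langle u_j,S_n\rangle\cos nt+O\big(\eta^2(1+t)^2\big).$$

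Integration at $\Omega_j=n$ gives Eq. (17) with $d_n=\langle u_j,S_n\rangle$.

Orthogonality to the center-of-mass mode implies $\langle u_j,x\phi_0\rangle=0$. Equation (18) then follows from Eq. (2) and the expansion $e^{-z\cos\vartheta}=I_0(z)+2\sum_{n\ge1}(-1)^nI_n(z)\cos n\vartheta$.

## Appendix C: The non-resonance condition holds almost everywhere

Fix $\varepsilon_D$ and rationally independent trap frequencies. Put $g=Ng_s$ and $U=gU_1$. Primes now denote derivatives with respect to $g$.

Since $L_+>0$, the implicit function theorem shows that $\phi_0$, as an element of the domain of $H$, and $\mu$ are analytic for $g\ge0$. Then $T^{-1}$ is an analytic family of compact self-adjoint operators. Its nonzero eigenvalues and their eigenvectors lie on analytic branches [17].

Let $\mathcal U=\phi_0\,U*(\phi_0\,\cdot\,)$ and $\mathcal L=L+2\mathcal U$, without projection. For $g>0$, $\mathcal L$ is strictly positive. Differentiating the stationary GPE for $\varphi=\sqrt g\,\phi_0$ gives $\mathcal L\varphi'=\mu'\varphi$. Together with $2\langle\varphi,\varphi'\rangle=1$ this implies $\mu'>0$.

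Write a mode as $Lv=\Omega u$ and $\mathcal Lu=\Omega v$, with $\langle u,v\rangle=1$. The Hellmann-Feynman formula is

$$2\Omega'=\langle u,\mathcal L'u\rangle+\langle v,L'v\rangle.\tag{C1}$$

*High frequencies.* From $(L+\Omega)(u-v)=-2\mathcal Uu$ we get $\|u-v\|=O(1/\Omega)$. It follows that $\|u\|\to1$, that $\|(H-\Omega)u\|=O(1)$, and that $\|u\|_\Sigma=O(\sqrt\Omega)$.

We show by a Morawetz-type commutator that $u$ has little weight in any bounded region. For $\mathcal A=\frac12\{\arctan x,p_x\}$,

$$i[H,\mathcal A]=p_x\frac1{1+x^2}\,p_x-\tfrac14\partial_x^3\arctan x-\arctan x\;\partial_xV_T.$$

The expectation value of the left side is at most $2\|(H-\Omega)u\|\|\mathcal Au\|=O(\sqrt\Omega)$. That of the last two terms is also $O(\sqrt\Omega)$. Adding the three directions gives $\int|\nabla u|^2/(1+r^2)=O(\sqrt\Omega)$.

Testing $(H-\Omega)u$ against $\theta^2u$, with $\theta$ smooth and compactly supported, now gives $\|\theta u\|^2=O(\Omega^{-1/2})$. The functions $\phi_0$, $\phi_0'$ and $(U*\phi_0^2)'$ lie in $H^2$, so they are bounded and vanish at infinity. Only the chemical potential therefore survives in Eq. (C1):

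$$\Omega'=-\mu'+o(1)\qquad(\Omega\to\infty),\tag{C2}$$

uniformly on compact intervals of $g$.

Take such an interval inside $(0,\infty)$. Since $T\ge L^2$, at most $Cn^3$ of the ordered frequencies ever lie below $n+1$. By Eq. (C2), for large $n$ each of them is within $n^{-5}$ of $n$ only on a set of length $Cn^{-5}$. The sum $\sum_n n^3n^{-5}$ converges. By the Borel-Cantelli lemma, for almost every $g$ condition (7) holds for all sufficiently large $n$.

*The remaining harmonics.* As the spectrum is discrete, it suffices to exclude exact resonances. These occur for only countably many $g$, unless some analytic branch is identically equal to an integer $n$.

Such a branch extends to $g=0$, where the frequencies are $\sum_am_a\omega_a$ with nonnegative integers $m_a$. By rational independence it starts from the nondegenerate oscillator state $\phi_n$ with quantum numbers $(n,0,0)$. For $n=1$ this is the center-of-mass mode. For $n\ge2$, Eq. (C1) gives

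$$\Omega'(0)=\langle\phi_n^2-\phi_0^2,\,U_1*\phi_0^2\rangle+\langle\phi_0\phi_n,\,U_1*(\phi_0\phi_n)\rangle.$$

This expression is affine in $\varepsilon_D$. At $\varepsilon_D=0$ it equals $\big[2\cdot4^{-n}\binom{2n}{n}-1\big]\int\phi_0^4<0$, so it vanishes for at most one value of $\varepsilon_D$. Excluding these countably many values completes the proof of (c).

## Appendix D: The Thomas-Fermi integrals

The three-dimensional Fourier transform of the TF density at wave vector $\mathbf p$ is $Nf(Q)$, with $Q^2=\sum_a\lambda_a^2p_a^2$ and

$$f(Q)=\frac{15}{16}\int_{-1}^1dt\,(1-t^2)^2\cos Qt.\tag{D1}$$

It is an entire function of $\mathbf p$. Setting $\mathbf p=(-ik,k_y,k_z)$ proves Eq. (10). For $\lambda_y=\lambda_x$, Eq. (D1) is also the transform of the column density stated below Eq. (10).

With $N=\frac{8\pi}{15}n_0\lambda_x\lambda_y\lambda_z$, Eq. (9) reads

$$\gamma=\frac{\epsilon\lambda_x^3\lambda_y\lambda_z}{10\pi}\int d^2k\,k^3R\,\Pi\,e^{-2kx_d}f(Q)^2\,\frac{I_1(2kx_s)}{kx_s}.\tag{D2}$$

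We substitute $(\lambda_yk_y,\lambda_zk_z)=k\varrho\,(\cos\alpha,\sin\alpha)$. Then $\lambda_y\lambda_z\,d^2k=\varrho^2k\,dk\,d\alpha$ and $Q=kc$, which gives Eqs. (11) and (12).

For $R=1$ and $x_s\to0$, Eq. (12) becomes $\Gamma=45\epsilon\lambda_x^3\varrho^2c^{-5}\Lambda(s)$, where $\Lambda(s)=\int_0^\infty dt\,e^{-2st}j_2(t)^2$. The addition theorem for spherical Bessel functions gives

$$j_2(t)^2=\int_0^1du\,(1-6u^2+6u^4)\,\frac{\sin2tu}{t}.$$

Hence

$$\Lambda(s)=\int_0^1du\,(1-6u^2+6u^4)\arctan\frac us,$$

and one integration by parts yields Eq. (14). For $\varrho\le\lambda_x$ we have $|c|<x_d$, so the series in $c^2/x_d^2$ converges.

For Eqs. (15) and (16) we use

$$\int_0^\infty dk\,k^2e^{-2kx_d}I_1(2kx_s)=\frac{3x_sx_d}{8(x_d^2-x_s^2)^{5/2}}\tag{D3}$$

and its derivative with respect to $x_d$. For the sphere $f=1$, and the angular mean of $\Pi$ is $(1+e_x^2)/2$. For the long cigar, $\lambda_zf(Q)^2$ tends to $\frac{10\pi}7\delta(k_z)$ by Parseval's identity applied to Eq. (D1), and $\Pi=1-e_z^2$ at $k_z=0$. Inserting these expressions into Eq. (D2) gives both formulas.

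## References

[1] S. Bernon et al., Nat. Commun. **4**, 2380 (2013).

[2] T. Lahaye et al., Rep. Prog. Phys. **72**, 126401 (2009).

[3] W. Kohn, Phys. Rev. **123**, 1242 (1961); J. F. Dobson, Phys. Rev. Lett. **73**, 2244 (1994); Z. Wu and E. Zaremba, Ann. Phys. **342**, 214 (2014).

[4] M. Antezza, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A **70**, 053619 (2004).

[5] D. M. Harber, J. M. Obrecht, J. M. McGuirk, and E. A. Cornell, Phys. Rev. A **72**, 033610 (2005).

[6] I. Sapina and T. Dahm, New J. Phys. **15**, 073035 (2013); arXiv:1306.4086.

[7] I. Sapina and T. Dahm, Phys. Rev. A **90**, 052709 (2014); arXiv:1410.7153. Our comparisons refer to the arXiv versions of Refs. [6,7].

[8] A. Yu. Aladyshkin et al., Supercond. Sci. Technol. **22**, 053001 (2009), Sec. 3.2; M. V. Milošević, S. V. Yampolskii, and F. M. Peeters, Phys. Rev. B **66**, 174519 (2002).

[9] R. Carles, P. A. Markowich, and C. Sparber, Nonlinearity **21**, 2569 (2008).

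[10] W. Bao, Y. Cai, and H. Wang, J. Comput. Phys. **229**, 7874 (2010).

[11] F. J. Giessibl, Phys. Rev. B **56**, 16010 (1997); J. E. Sader and S. P. Jarvis, Appl. Phys. Lett. **84**, 1801 (2004).

[12] C. Eberlein, S. Giovanazzi, and D. H. J. O'Dell, Phys. Rev. A **71**, 033618 (2005).

[13] S. Chandrasekhar, *Ellipsoidal Figures of Equilibrium* (Yale University Press, 1969).

[14] B. L. G. Jonsson, J. Fröhlich, S. Gustafson, and I. M. Sigal, arXiv:math-ph/0503009; D. Bambusi and A. Maspero, arXiv:1503.08608.

[15] S. Bachmann and S. Schraven, arXiv:2611.02231.

[16] Y. Castin and R. Dum, Phys. Rev. A **57**, 3008 (1998).

[17] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chap. VII.
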